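\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\adj}{adj}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\ze}{\zeta}

\begin{document}
\pagestyle{plain}

\title{A short case-free proof that Lucas analogues of Coxeter-Catalan numbers are polynomials with nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lucas polynomials are given by $\{0\}=0$, $\{1\}=1$, and $\{m\}=s\{m-1\}+t\{m-2\}$. Bennett, Carrillo, Machacek, and Sagan showed that the Lucas analogue of the Catalan number of any finite irreducible Coxeter group is a polynomial in $s,t$ with nonnegative integer coefficients. They treated the groups one type at a time, the exceptional ones by computer, and asked for a proof without cases. We give a short one which also covers all the Fuss-Catalan numbers. Apart from classical facts about reflection groups, it uses only differentiation and linear algebra. The main step is to exhibit a matrix which maps one eigenspace of a group element injectively into another.
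\end{abstract}

\section{Introduction}

The {\em Lucas polynomials} in the variables $s,t$ are determined by $\{0\}=0$, $\{1\}=1$, and
$$
\{m\}=s\{m-1\}+t\{m-2\}
$$
for $m\ge2$. Thus $\{2\}=s$, $\{3\}=s^2+t$, and $\{4\}=s^3+2st$. The choice $s=2$, $t=-1$ turns $\{m\}$ into $m$. So a quotient of products of positive integers can be deformed by putting braces around every factor, and the result is called its {\em Lucas analogue}. We write $\bbN$ for the set of nonnegative integers.

Let $W$ be a finite irreducible Coxeter group with degrees $d_1,\dots,d_n$. The largest degree is the {\em Coxeter number} $h$. For $k\ge1$, the Lucas analogue of the Fuss-Catalan number of $W$ is
$$
\Cat^{(k)}\{W\}=\prod_{i=1}^n\frac{\{kh+d_i\}}{\{d_i\}}.
$$
For instance, $B_2$ has degrees $2$ and $4$, and
$$
\Cat^{(1)}\{B_2\}=\frac{\{6\}\{8\}}{\{2\}\{4\}}=s^8+8s^6t+21s^4t^2+20s^2t^3+6t^4.
$$
Our goal is a simple proof of the following result.

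\begin{thm}
\label{main}
For every finite irreducible Coxeter group $W$ and every $k\ge1$ we have $\Cat^{(k)}\{W\}\in\bbN[s,t]$.
\end{thm}

The case $k=1$ is the main theorem on Coxeter groups of Bennett, Carrillo, Machacek, and Sagan~\cite[Theorem 5.6]{bcms}, who also obtained all $k$ for the infinite families. They used a lattice path model for each of the types $A$, $B$, and $D$, a divisibility argument for the dihedral groups, and a computer for the rest. In their Section 6.4 they asked for a case-free proof.

The simplest earlier proof that we know is that of Sagan and Tirrell~\cite{st}, which covers all $W$ and $k$. It reduces the theorem to counting multiples of each integer $d$ in the numerator and the denominator. The count is then made from the table of degrees. There is one argument for each of the four infinite families, and each of the six exceptional groups needs a check over divisors $d$ and residues of $k$, of which one sample is printed. The cases can be avoided by combining this reduction with the polynomiality of the $q$-Fuss-Catalan numbers. But the uniform proofs of that fact which we know rest on the representation theory of rational Cherednik or Hecke algebras; see~\cite{beg,br,gg}.

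The proof below replaces all the cases by one lemma, and it needs neither the classification nor those algebras. The only results quoted are classical ones from the invariant theory of reflection groups, and they are stated in Section~\ref{rg}.

Several of the ingredients have appeared before. Lemma~\ref{qL} is due to Sagan and Tirrell. Writing a $q$-Catalan number as an average over $W$ is standard; see Haiman~\cite{hai}, Bessis and Reiner~\cite{br}, and Ito and Okada~\cite{io}. The vector field $D$ used below is Saito's primitive derivation~\cite{sai}, and the matrix $M$ was introduced by Solomon and Terao~\cite{sot} for the double Coxeter arrangement. Our count of pole orders follows Terao~\cite{ter}. Part (ii) of Lemma~\ref{M} is a relative of the determinant formulas of Antoniou, Feigin, and Strachan~\cite{afs} for intersections of reflecting hyperplanes. Douvropoulos has also related derivations of this kind to parking spaces, in work we have not been able to consult. What we have not found elsewhere is the use of $M$ to compare eigenspaces, which is the step that removes the cases. None of the results in this paragraph is assumed: we prove everything we need about $D$ and $M$.

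The next section passes from Lucas analogues to $q$-analogues. In Section~\ref{rg} we construct $M$, and in Section~\ref{ec} we deduce Theorem~\ref{main}. The last section has two further uses of $M$ and an open problem.

\section{Lucas analogues and $q$-analogues}

We first show that nonnegativity comes for free once the $q$-analogue is a polynomial. The argument is that of~\cite[Section 2]{st}, with the Lucas atoms and gamma expansions left out.

\begin{lem}
\label{qL}
Let $a_1,\dots,a_n,b_1,\dots,b_n$ be positive integers. If $\prod_i(1-q^{a_i})/(1-q^{b_i})$ is a polynomial in $q$, then $\prod_i\{a_i\}/\{b_i\}\in\bbN[s,t]$.
\end{lem}
\begin{proof}
Write $s=X+Y$ and $t=-XY$. This is harmless since these two polynomials are algebraically independent. By induction $\{m\}=(X^m-Y^m)/(X-Y)$, and so
$$
\prod_i\frac{\{a_i\}}{\{b_i\}}=\prod_{\ze\ne1}(X-\ze Y)^{e(\ze)},
\qquad
e(\ze)=\#\{i:\ze^{a_i}=1\}-\#\{i:\ze^{b_i}=1\},
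$$
where $\ze$ runs over roots of unity. The hypothesis says that $e(\ze)\ge0$, and clearly $e(\ze)=e(\bar\ze)$. The factor for $\ze=-1$ is $s$, and the others pair up as
$$
(X-\ze Y)(X-\bar\ze Y)=s^2+(2+\ze+\bar\ze)t,
$$
where $2+\ze+\bar\ze>0$. So the quotient is a polynomial with nonnegative real coefficients. They are integers because we have divided one element of $\bbZ[s,t]$ by another which is monic in $s$.
\end{proof}

\section{Reflection groups}
\label{rg}

Realize $W$ as an irreducible group generated by orthogonal reflections of $\bbR^n$. We let it act on $V=\bbC^n$, where it preserves the bilinear dot product. The fixed hyperplanes in $V$ of the reflections of $W$ will be called {\em mirrors}. Let $Q$ be the product of their defining linear forms.

By Chevalley's theorem, the ring of $W$-invariant polynomials is freely generated by homogeneous polynomials $f_1,\dots,f_n$, and by definition $d_i=\deg f_i$. We have $d_i\ge2$ since $W$ fixes no nonzero vector. Let $J(x)$ be the matrix whose rows are the gradients $\nabla f_1(x),\dots,\nabla f_n(x)$. We will use three classical facts, all of which have proofs independent of the classification.
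\begin{enumerate}
\item[(a)] The determinant of $J$ is a nonzero constant times $Q$ \cite[Section 3.13]{hum}.
\item[(b)] There are $nh/2$ mirrors. A Coxeter element $c\in W$ has an eigenvector $v$ which lies on no mirror and whose eigenvalue $\omega$ is a primitive $h$th root of unity \cite[Sections 3.16--3.19]{hum}.
\item[(c)] Solomon's formula~\cite{sol} holds:
$$
\frac1{|W|}\sum_{w\in W}\frac{\det(1-zw)}{\det(1-qw)}=\prod_{i=1}^n\frac{1-zq^{d_i-1}}{1-q^{d_i}}.
$$
\end{enumerate}

For $x\in V$, let $V_x$ be the intersection of all mirrors through $x$, with $V_x=V$ if there are none.

\begin{lem}
\label{M}
There is an $n\times n$ matrix $M(x)$ of homogeneous polynomials of degree $h$ such that, for all $x\in V$ and $w\in W$,
\begin{enumerate}
\item[(i)] $M(wx)=wM(x)w^{-1}$, and
\item[(ii)] $M(x)$ maps $V_x$ bijectively onto itself.
\end{enumerate}
\end{lem}
\begin{proof}
We begin with the construction. Put $b=J(v)v$. By Euler's identity $b_i=d_if_i(v)$. Since $f_i(v)=f_i(cv)=\omega^{d_i}f_i(v)$, we have $b_i=0$ unless $d_i=h$. Define a rational vector field by $D(x)=J(x)^{-1}b$. So $D(v)=v$, and off the mirrors $D(x)$ is the unique solution of
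\begin{equation}
\label{D}
\nabla f_i(x)\cdot D(x)=b_i\qquad(1\le i\le n).
\end{equation}
Now $\nabla f_i(wx)=w\nabla f_i(x)$ and $\nabla f_i$ is homogeneous of degree $d_i-1$. Uniqueness then shows that $D(wx)=wD(x)$ and that $D$ is homogeneous of degree $1-h$. Let $L$ be the transposed Jacobian matrix of $D$, so that
$$
Lu=\nabla(u\cdot D)
$$
for each constant vector $u$. Then $L$ is homogeneous of degree $-h$ and $L(wx)=wL(x)w^{-1}$. We will take $M=L^{-1}$.

To see that $L$ is invertible, take the gradient of~\eqref{D}. This gives $L\nabla f_i=-(\nabla^2f_i)D$, where $\nabla^2f_i$ is the Hessian matrix. Evaluating at $v$ and using Euler's identity again,
$$
L(v)\nabla f_i(v)=-\nabla^2f_i(v)\,v=(1-d_i)\nabla f_i(v).
$$
The $\nabla f_i(v)$ form a basis by (a) and (b), so $\det L(v)=\prod_i(1-d_i)\ne0$.

Next we locate the poles of $L$. Let $J_i(u)$ be $J$ with its $i$th row replaced by $u$. By Cramer's rule
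$$
u\cdot D=\frac1{\det J}\sum_i b_i\det J_i(u).
$$
By (a), the only poles of $u\cdot D$ are simple poles along mirrors, so those of $Lu$ have order at most two. At a point of a mirror $H$, each $\nabla f_i$ is fixed by the reflection in $H$ and hence lies in $H$. If $u\in H$ too, then all $n$ rows of $J_i(u)$ lie in $H$ at that point. So the sum above vanishes on $H$, and we conclude that
\begin{equation}
\label{pole}
\text{if $u\in H$ then $Lu$ has no pole along $H$.}
\end{equation}

In a basis of $V$ which extends a basis of $H$, at most one column of $L$ has a pole along $H$. So the determinant and the adjugate of $L$ have poles of order at most two along $H$, and this conclusion does not depend on the basis. Therefore $Q^2\det L$ and $Q^2\adj L$ are polynomial. By (b), the first is homogeneous of degree $nh-nh=0$, and it is nonzero at $v$. So it is a nonzero constant, and
$$
M=L^{-1}=\frac{Q^2\adj L}{Q^2\det L}
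$$
is a polynomial matrix. Its degree and property (i) follow from the corresponding properties of $L$.

For (ii), fix $x$ and let $u\in V_x$. By~\eqref{pole}, the rational function $y\mapsto L(y)u$ has no pole along any mirror through $x$. So it has a value $\Lambda u$ at $y=x$, which is linear in $u$. If $r$ is the reflection in a mirror through $x$, then $L(ry)u=rL(y)r^{-1}u=rL(y)u$. Setting $y=x$ gives $\Lambda u=r\Lambda u$, so $\Lambda$ maps $V_x$ to itself. Setting $y=x$ in $M(y)L(y)u=u$ gives $M(x)\Lambda u=u$. Hence $\Lambda$ is an automorphism of $V_x$ and the restriction of $M(x)$ is its inverse.
\end{proof}

As an illustration take $W=B_2$, with mirrors $x_1=0$, $x_2=0$, and $x_1=\pm x_2$. Up to nonzero constants,
$$
D=\frac1{x_1^2-x_2^2}\begin{pmatrix}1/x_1\\-1/x_2\end{pmatrix}
\qquad\text{and}\qquad
M=\begin{pmatrix}x_1^4-3x_1^2x_2^2&-2x_1^3x_2\\-2x_1x_2^3&x_2^4-3x_1^2x_2^2\end{pmatrix}.
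$$
This matrix has determinant $-3x_1^2x_2^2(x_1^2-x_2^2)^2$, so it is invertible off the mirrors. At $x=(1,0)$ and $x=(1,1)$ it is singular, but it acts on the line $V_x$ as multiplication by $1$ and $-4$, respectively.

\section{Eigenspaces and Catalan numbers}
\label{ec}

Let $m_w(\ze)$ denote the multiplicity of $\ze$ as an eigenvalue of $w\in W$. Since $w$ has finite order, this is the dimension of the $\ze$-eigenspace.

\begin{prop}
\label{eig}
For every $w\in W$, every eigenvalue $\ze$ of $w$, and every $k\ge1$ we have
$$
m_w(\ze)\le m_w(\ze^{kh+1}).
$$
\end{prop}
\begin{proof}
Let $E$ be the $\ze$-eigenspace of $w$. It is not a finite union of proper subspaces, so some $x\in E$ lies only on those mirrors which contain $E$. Then $E\subseteq V_x$, and $M(x)^k$ is injective on $E$ by Lemma~\ref{M} (ii). By (i) and homogeneity,
\begin{equation}
\label{comm}
wM(x)=M(wx)w=M(\ze x)w=\ze^hM(x)w.
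\end{equation}
So $M(x)^k$ maps $E$ into the $\ze^{kh+1}$-eigenspace of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $p=kh+1$. Taking $z=q^p$ in Solomon's formula gives
$$
\prod_{i=1}^n\frac{1-q^{kh+d_i}}{1-q^{d_i}}=\frac1{|W|}\sum_{w\in W}\frac{\det(1-q^pw)}{\det(1-qw)}.
$$
In the term for $w$, the zeros of the denominator are the points $q=\ze^{-1}$ where $\ze$ is an eigenvalue of $w$. At such a point the denominator vanishes to order $m_w(\ze)$ and the numerator to order $m_w(\ze^p)$. By Proposition~\ref{eig}, every term is a polynomial. So the product on the left is a polynomial, and Lemma~\ref{qL} finishes the proof.
\end{proof}

\section{Comments and future work}

Nothing in this section is needed for Theorem~\ref{main}.

\subsection{Rational Catalan numbers}

For Weyl groups, $kh+1$ can be replaced by any positive integer prime to $h$. The statement below can also be read off from~\cite{io} and~\cite{st}, but our method gives it without cases.

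\begin{prop}
If $W$ is an irreducible Weyl group and $p\ge1$ is relatively prime to $h$, then
$$
\prod_{i=1}^n\frac{\{p+d_i-1\}}{\{d_i\}}\in\bbN[s,t].
$$
\end{prop}
\begin{proof}
As in the proof of Theorem~\ref{main}, it is enough to show that $m_w(\ze)\le m_w(\ze^p)$ for each eigenvalue $\ze$ of $w$. Choose $x$ as in Proposition~\ref{eig}, so that $V_x$ contains the $\ze$-eigenspace. Since $wx=\ze x$, the space $V_x$ is $w$-stable. It is spanned by vectors of the root lattice, so the characteristic polynomial of $w$ on $V_x$ has rational coefficients.

Let $d$ be the order of $\ze$, and let $k$ be the product of the primes which divide $d$ but not $p$. Then $p+kh$ is prime to $d$, so $\ze$ and $\ze^{p+kh}$ are Galois conjugates and have the same multiplicity on $V_x$. By~\eqref{comm} and Lemma~\ref{M} (ii), so do $\ze^{p+kh}$ and $\ze^p$.
\end{proof}

For $W=A_{a-1}$ and $p=b$, this is the Lucas analogue of the rational Catalan number $\frac1{a+b}\binom{a+b}{a}$. Its nonnegativity was left open in~\cite{bcms} and proved in~\cite{st}.

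\subsection{Systems of parameters}

The polynomial map $\theta(x)=M(x)^kx$ is homogeneous of degree $kh+1$ and commutes with $W$. Since $x\in V_x$, Lemma~\ref{M} (ii) shows that $\theta$ vanishes only at the origin. So its components form a homogeneous system of parameters of degree $kh+1$ which spans a copy of the reflection representation. Such systems are used to define algebraic parking spaces, and their existence for general $W$ is usually deduced from rational Cherednik algebras. See Stack and Williams~\cite{sw} for an account of the known constructions.

\subsection{Tilings}

In types $A$, $B$, and $D$, the arguments of~\cite{bcms} also exhibit the Lucas analogue as a generating function for partial tilings. Our proof, like that of~\cite{st}, does not say what the coefficients count. It would be interesting to have a combinatorial interpretation of $\Cat^{(k)}\{W\}$ which is valid for all $W$ at once.

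\end{document}
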